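\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\IV}{\mathrm{IV}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\MIV}{\mathrm{MIV}}
\newcommand{\veto}{\operatorname{veto}}
\newcommand{\pf}{p_{\mathrm{far}}}
\newcommand{\pn}{p_{\mathrm{near}}}

\title{Two Couplings Give Metric Distortion $5/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frank and, independently, Ye proved that the equal mixture of Integrated Veto
and a maximal lottery has metric distortion $5/2$. Their proofs rely on the
theory of biased metrics and on an earlier analysis of maximal lotteries. We
give a short proof from the definitions. Let $G$ be the expected absolute
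difference between two random voters' distances to the optimal candidate. One
coupling shows that Integrated Veto costs at most $3\,\mathrm{OPT}-G$. Another
shows that every maximal lottery costs at most $2\,\mathrm{OPT}+G$. The theorem
is the average of these two bounds.
\end{abstract}

\section{Introduction}

In metric voting \cite{ABEPS}, voters and candidates lie in an unknown metric
space, and a voting rule sees only how each voter ranks the candidates by
distance. The \emph{distortion} of the rule is the worst-case ratio of the
expected social cost of its choice to the optimal social cost.

\paragraph{Known results.}
The optimal distortion of deterministic rules is $3$ \cite{ABEPS,GHS}, and the
veto rules of Kizilkaya and Kempe \cite{KK22,KK23} attain it. For randomized
rules, Charikar and Ramakrishnan \cite{CR} proved a lower bound of $2.1126$, and
Charikar, Ramakrishnan, Wang and Wu \cite{CRWW} proved an upper bound of
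$2.75271$. Frank \cite{Frank} and Ye \cite{Ye} then showed that \emph{Mixed
Integrated Veto} (MIV), the equal mixture of Integrated Veto (IV) and a maximal
lottery (ML), has distortion exactly $5/2$.

Other rules are now known to do better. Shah \cite{Shah} obtained about $2.136$.
Cai et al.\ \cite{Cai} obtained $2.1248$, as well as $7/3$ for stable
$2$-lotteries. These analyses combine biased metrics with potential functions,
and use computer verification for the best constants.

The simplest proofs of the $5/2$ bound that we know of are those of Frank and
Ye, which follow the same plan. Both import two substantial results: the
reduction to \emph{biased metrics}, with the distortion certificate derived from
it \cite{CR,CRWW}, and the analysis of maximal lotteries within that framework
\cite[Theorem~1]{CRWW}.

\paragraph{What is new.}
We prove the same theorem, for the same rule and every choice of maximal
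lottery, without importing either result. The proof works directly in the given
metric. It consists of the two bounds
\[
  \SC(\IV)\le 3\,\mathrm{OPT}-G
  \qquad\text{and}\qquad
  \SC(\ML)\le 2\,\mathrm{OPT}+G,
\]
where $G$ is the Gini mean difference of the voters' distances to the optimal
candidate. Each bound is proved by letting a random voter compare two suitably
drawn candidates. To our knowledge, this formulation and the two coupling
arguments are new. The formulation also explains the mixture: veto does well
when the voters' distances to the optimum are unequal, maximal lotteries do well
when they are equal, and equal weights cancel $G$. Section~\ref{sec:compare}
compares the proofs in detail.

\section{Definitions and statement}

There are finitely many candidates and $n$ voters. Each voter $v$ has a strict
ranking $\succ_v$ of the candidates, and $a\succeq_v b$ means $a\succ_v b$ or
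$a=b$. A pseudometric $d$ on the voters and candidates is \emph{consistent} if
$a\succ_v b$ implies $d(v,a)\le d(v,b)$. Inside probabilities and expectations,
$u$ and $v$ are independent uniformly random voters. A \emph{lottery} is a
distribution over candidates, and we identify a candidate with the point mass on
it. The \emph{social cost} of a lottery $p$ is $\SC(p)=\E\,d(v,c)$, where
$c\sim p$ is independent of $v$.

\paragraph{Maximal lotteries \cite{Kre,Fis}.}
For lotteries $p,p'$, draw $a\sim p$, $b\sim p'$ and $v$ independently, and put
\[
  M(p,p')=\Prb[a\succ_v b]-\Prb[b\succ_v a].
\]
Then $M$ is bilinear and $M(p,p)=0$. A lottery $p$ is \emph{maximal} if
$M(p,p')\ge0$ for every lottery $p'$, or equivalently for every candidate $p'$.
One exists by the minimax theorem. We write $\ML$ for an arbitrary maximal
lottery.

\paragraph{Integrated Veto \cite{Frank,Ye}.}
Run the following process of \cite{KK23}. Each candidate $c$ has a score
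$r_c(t)$, and $r_c(0)$ is the fraction of voters who rank $c$ first. A candidate
is \emph{active} while its score is positive. At time $t$, each voter $v$
lowers, at rate $1/n$, the score of her least preferred active candidate, which
we call $\veto(v,t)$. The scores are piecewise linear and sum to $1-t$, so the
process ends at time $1$ with all scores zero. Define
\[
  \IV(c)=2\int_0^1 r_c(t)\,dt,
  \qquad\qquad
  \MIV=\tfrac12\IV+\tfrac12\ML .
\]
(Algorithm~1 of \cite{Frank} computes exactly this integral, one linear piece at
a time.)

\begin{theorem}[Frank, Ye]\label{thm:main}
For every profile, every consistent pseudometric and every candidate $o$,
\[
  \SC(\MIV)\le\tfrac52\SC(o).
\]
The constant $\frac52$ cannot be lowered, so MIV has distortion exactly
$\frac52$.
\end{theorem}

\section{The proof}

Fix $d$ and $o$. Write $\rho_x=d(x,o)$ for any voter or candidate $x$, so that
$\SC(o)=\E\rho_v$, and let
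\[
  G=\E\,|\rho_u-\rho_v| .
\]
Call $R(v,c)=d(v,c)-\rho_v$ the \emph{regret} of voter $v$ for candidate $c$. We
use the triangle inequality in two ways:
\begin{align}
  c\succeq_v b\ &\Longrightarrow\ R(v,c)\le\rho_b,
  &&\text{since } d(v,c)\le d(v,b)\le\rho_v+\rho_b; \label{eq:one}\\
  c\succeq_v o\ &\Longrightarrow\ \rho_c\le2\rho_v,
  &&\text{since } \rho_c\le d(v,c)+\rho_v\le2\rho_v. \label{eq:two}
\end{align}
Taking $b=c$ in \eqref{eq:one} shows that $R(v,c)\le\rho_c$ always.

\begin{lemma}\label{lem:iv}
$\SC(\IV)\le3\SC(o)-G$.
\end{lemma}

\begin{proof}
We show that IV amounts to drawing two random vetoes and electing the target of
the later one. Let $s,t$ be uniform in $[0,1)$, with $u,v,s,t$ independent, and
put
\[
  a=\veto(u,s),\qquad b=\veto(v,t).
\]
All scores end at zero, so a candidate's score is the amount of veto it has yet
to receive:
\[
  r_c(\tau)=\Prb[a=c,\ s>\tau].
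\]
Setting $\tau=0$ shows that $a$ and $b$ are distributed as the favorites of two
independent random voters. Integrating over $\tau$ shows that
$\IV(c)=\Prb[a=c\mid s>t]$.

If $s>t$, then $a$ was still active when $v$ vetoed $b$. Hence $a\succeq_v b$,
and \eqref{eq:one} gives $R(v,a)\le\min(\rho_a,\rho_b)$. Since $v$ is
independent of $(a,s,t)$,
\begin{align*}
  \SC(\IV)-\SC(o)=\E[R(v,a)\mid s>t]
  &\le\E[\min(\rho_a,\rho_b)\mid s>t]\\
  &=\E\min(\rho_a,\rho_b)
     &&\text{by the symmetry }(u,s)\leftrightarrow(v,t)\\
  &\le2\,\E\min(\rho_u,\rho_v)
     &&\text{by \eqref{eq:two} for favorites.}
\end{align*}
The last expression is $2\SC(o)-G$, because $2\min(x,y)=x+y-|x-y|$.
\end{proof}

\begin{lemma}\label{lem:ml}
$\SC(p)\le2\SC(o)+G$ for every maximal lottery $p$.
\end{lemma}

\begin{proof}
Let $c\sim p$ be independent of $v$. We claim that for every $\theta\ge0$,
\begin{equation}\label{eq:tail}
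  \Prb[R(v,c)>2\theta]\le\min\bigl\{\tfrac12,\ \Prb[\rho_v>\theta]\bigr\}.
\end{equation}
Call a candidate $x$ \emph{far} if $\rho_x>2\theta$ and \emph{near} otherwise,
and let $z$ be the probability that $c$ is far. If $z=0$, the left side of
\eqref{eq:tail} is zero, since $R(v,c)\le\rho_c$. Otherwise write
$p=z\pf+(1-z)\pn$, where $\pf$ and $\pn$ are lotteries on far and near
candidates respectively (take $\pn=o$ if $z=1$).

Generate $c$ by drawing $a\sim\pf$ and $b\sim\pn$, and setting $c=a$ with
probability $z$ and $c=b$ otherwise. These three random choices are independent
of each other and of $v$. Maximality gives $M(p,o)\ge0$ and
$zM(\pf,\pn)=M(p,\pn)\ge0$, so
\[
  \Prb[o\succ_v c]\le\tfrac12
  \qquad\text{and}\qquad
  \Prb[a\succeq_v b]\ge\tfrac12 .
\]
Let $S$ be the event that $a\succeq_v b$ and $\rho_v\le\theta$. On $S$ we have
$\rho_a>2\rho_v$, so by \eqref{eq:two},
\begin{equation}\label{eq:chain}
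  o\succ_v a\succeq_v c\succeq_v b,
\end{equation}
and then $R(v,c)\le\rho_b\le2\theta$ by \eqref{eq:one}. Thus $S$ and
$\{R(v,c)>2\theta\}$ are disjoint. Both imply $o\succ_v c$, the first by
\eqref{eq:chain} and the second because the regret is positive. Therefore
\[
  \Prb[R(v,c)>2\theta]\le\tfrac12-\Prb[S].
\]
Since $\Prb[S]\ge0$ and $\Prb[S]\ge\frac12-\Prb[\rho_v>\theta]$, this proves
\eqref{eq:tail}.

Now take any $m\ge0$ and integrate \eqref{eq:tail}, using its first bound for
$\theta<m$ and its second for $\theta\ge m$. With $x_+=\max(x,0)$, we get
\[
  \SC(p)-\SC(o)=\E R(v,c)
  \le2\int_0^\infty\Prb[R(v,c)>2\theta]\,d\theta
  \le m+2\,\E(\rho_v-m)_+ .
\]
Put $m=\rho_u$ and average over $u$. The right side becomes
$\SC(o)+2\,\E(\rho_v-\rho_u)_+=\SC(o)+G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Averaging the two lemmas gives $\SC(\MIV)\le\frac52\SC(o)$.

For tightness, take two candidates on the real line, $o$ at $0$ and $b$ at $2$.
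Put $k\ge1$ voters at $0$, who prefer $o$, and $k+1$ voters at $1$, who prefer
$b$. The only maximal lottery is $b$. In the veto process, $b$ starts with the
higher score and loses it more slowly until $o$ drops out, so
$\IV(b)\ge\frac12$. Hence $\MIV(b)\ge\frac34$, and
\[
  \frac{\SC(\MIV)}{\SC(o)}\ \ge\ \frac14+\frac34\cdot\frac{3k+1}{k+1}
  \ \longrightarrow\ \frac52\qquad(k\to\infty). \qedhere
\]
\end{proof}

\section{Comparison with the earlier proofs}\label{sec:compare}

\paragraph{The metric.}
The certificate used in \cite{Frank,Ye} is obtained by constructing biased
metrics, showing that they are the worst case, and expressing their costs
through preferences between sets of candidates. We need none of these steps. We
keep only the standard inequalities \eqref{eq:one} and \eqref{eq:two}, which
also underlie that construction.

\paragraph{Maximal lotteries.}
Inequality \eqref{eq:tail} is the counterpart, in the given metric, of
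\cite[Theorem~1]{CRWW}. The idea of splitting $p$ at a distance threshold, and
the fact that the near part does not beat the far part, come from there. The
earlier argument then bounds the loss in terms of the far mass $z$, and
separately bounds $z$ using a triangle inequality for comparisons between
lotteries. In \cite{Frank} this takes three imported lemmas and a fourth lemma
with three cases, while \cite{Ye} imports the conclusion. Here the single chain
\eqref{eq:chain} gives both halves of \eqref{eq:tail}, and $z$ is never
estimated. Taking $m=0$ in the proof of Lemma~\ref{lem:ml} also reproves the
theorem of \cite{CRWW} that maximal lotteries have distortion at most $3$.

\paragraph{Integrated Veto.}
Frank and Ye prove one inequality for each set of candidates, by tracking the
square of the set's total score, and pass these inequalities to the certificate.
Lemma~\ref{lem:iv} is the counterpart of their bound. Viewing IV as the later of
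two random vetoes lets us bound the social cost directly, with no sets or
thresholds. Comparing a surviving candidate with the one a voter vetoes is the
idea of Kizilkaya and Kempe \cite{KK22}.

\paragraph{Mixing and tightness.}
The earlier proofs combine the two rules at each threshold, using the piecewise
inequality $q^2+\min\{q,\frac12\}\le\frac32q$ on $[0,1]$. Here the terms $-G$
and $+G$ cancel. The earlier lower bounds use a growing number of candidates
(Ye's covers a broader family of rules). For MIV itself, the classical
two-candidate instance of \cite{ABEPS} suffices. The same geometry appears in
one of Ye's two metrics.

\end{document}
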